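\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\Ex}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\tr}{tr}

\title{Polynomial Graph Decompositions and\\ Fast Triangle Listing in Behrend-Type Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The fastest combinatorial algorithm for triangle detection and Boolean matrix multiplication takes time $n^3/2^{\Omega(\sqrt{\log n})}$ [Cui, Liu, Woodruff; arXiv'26]. It follows the decomposition approach of [Abboud, Fischer, Kelley, Lovett, Meka; STOC'24], and the Ruzsa--Szemer\'edi graphs obtained from Behrend's construction are the suspected obstacle to going further.

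We show that these graphs are easy. We consider all graphs whose triangles are constrained by a sum-of-squares identity, as in Behrend's construction, for arbitrary point sets in any dimension. The algorithm sees only the graph. We list its triangles combinatorially in truly subcubic time, by means of a new decomposition of \emph{polynomial} size. For the parameters of Behrend's construction we also give an algorithm in time $n^{2+o(1)}$ that uses no fast matrix multiplication. Finally, we prove that within this class the answer to the Ruzsa--Szemer\'edi problem is $n^2/2^{\Theta(\sqrt{\log n})}$.

We do not improve the running time for arbitrary graphs. For those we only show that it would suffice to construct our decomposition in \emph{any} polynomial time.
\end{abstract}

\section{Introduction}

Boolean Matrix Multiplication (BMM) and triangle detection are subcubically equivalent~\cite{VW18}. Algebraic methods solve both in time $n^{\omega+o(1)}$, and the bound $\omega\le 9/4$ was recently announced~\cite{OAI26}. Combinatorial algorithms, which manipulate the graph without exploiting cancellations, remain far slower. For five decades they saved only logarithmic factors~\cite{ADKF70,BW12,Chan15,Yu18}. Abboud, Fischer, Kelley, Lovett and Meka~\cite{AFKLM24} then saved a factor $2^{\Omega((\log n)^{1/7})}$ by decomposing the input into grid-regular pieces. Cui, Liu and Woodruff~\cite{CLW26} raised the saving to $2^{\Omega(\sqrt{\log n})}$. In the meantime, algebraic algorithms have refuted the 3-SUM, APSP and hyperclique conjectures~\cite{AV26,ALPPW26,CIMY26,Fis26}. The following conjecture concerns algorithms of the other kind.

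\begin{conjecture}[Combinatorial BMM]\label{conj}
Combinatorial algorithms for BMM need time $n^{3-o(1)}$.
\end{conjecture}

The saving $2^{\sqrt{\log n}}$ looks like a natural stopping point. Using Behrend's construction~\cite{Beh46}, Ruzsa and Szemer\'edi~\cite{RS78} built graphs of density $2^{-O(\sqrt{\log n})}$ in which each edge lies in exactly one triangle. These graphs limit algorithms based on the triangle removal lemma~\cite{BW12}, and \cite[Section~3.4]{AFKLM24} names them as the likely limit of grid regularity. They also suggest a hard input: delete one edge from every triangle, possibly sparing a single triangle, and shuffle the nodes.

\paragraph{Main Result.}
We show that such inputs are not hard. The engine of Behrend's construction is an identity
\begin{equation}\label{eq:sos}
q(x,y)+q(y,z)+q(z,x)=|\phi(x)+\phi(y)+\phi(z)|^2\qquad(x\in X,\ y\in Y,\ z\in Z),
\end{equation}
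where $\phi$ maps the nodes to vectors and $q\le0$ on all edges. It forces the three vectors of a triangle to sum to zero. We call this a \emph{quadratic certificate}. Its \emph{radius} bounds the numbers involved, and it \emph{separates} $y,y'\in Y$ if $|\phi(y)-\phi(y')|\ge1$ (see Definition~\ref{def:cert}). The Behrend graph, and hence each of its subgraphs, has a certificate of radius $2^{O(\sqrt{\log n})}$ that separates all pairs. Our algorithms are not given the certificate, and its dimension is unrestricted.

\begin{theorem}[Truly Subcubic Triangle Listing]\label{thm:subcubic}
For every $\beta\in(0,1]$ there are $\delta>0$ and a combinatorial Las Vegas algorithm that lists the triangles of any tripartite graph and has the following guarantee. Suppose that, after deleting at most $n^{2-\beta}$ edges, the graph has a quadratic certificate of radius $2^{n^\delta}$ that separates all but $n^{2-\beta}$ pairs in $Y$. Then the expected running time is $O(n^{3-\delta})$.
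\end{theorem}

When the radius is small, the running time can be made almost optimal.

\begin{theorem}[Almost-Quadratic Triangle Listing]\label{thm:quadratic}
Suppose that a tripartite graph has a quadratic certificate of radius $R$ that separates all pairs in $Y$. Then a randomized algorithm lists its triangles with high probability in expected time $n^2\cdot\poly(R\log n)$, without fast matrix multiplication.
\end{theorem}

On subgraphs of the Behrend graph this is $n^{2+o(1)}$. To our knowledge, the best previous bounds for these inputs were the general ones, namely $n^3/2^{\Omega(\sqrt{\log n})}$ combinatorially and $n^{\omega+o(1)}$ algebraically.

\paragraph{A Polynomial Decomposition Theorem.}
To save a factor $1/\eps$, the decomposition of~\cite{CLW26} uses $\exp(O(\log^2(1/\eps)))$ pieces. (See~\cite{Grid26} for lower bounds on grid-regular decompositions.) Like the one in~\cite{AFKLM24}, it is computed from two sides of the graph and aims at pseudo-random pieces. Ours depends on all three sides and makes no attempt at pseudo-randomness. For graphs with a separating certificate it has size $\poly(1/\eps)$ (Theorem~\ref{thm:decomp}). We also prove that, in \emph{every} graph, such a decomposition can be transferred from a small random sample to the whole graph (Theorem~\ref{thm:lift}).

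\subsection{On the Scope of Our Results}

\begin{itemize}
\item \textbf{Generality:} Conjecture~\ref{conj} remains open, and the worst-case bound of~\cite{CLW26} is not improved. Many triangle-free graphs have no separating certificate (Section~\ref{sec:further}).

\item \textbf{Simplicity:} The algorithm of Theorem~\ref{thm:subcubic} splits adjacency lists and scans some of the parts. The split is chosen by solving a semidefinite program on $n^{O(\delta)}$ nodes, and this choice affects only the running time. The algorithm of Theorem~\ref{thm:quadratic} uses real matrix-vector products, so it is combinatorial only in the weaker sense of Arora and Kale~\cite{AK16}.

\item \textbf{Density:} One might hope that other point sets, perhaps in much higher dimension, give denser graphs than Behrend's. They do not.
\end{itemize}

\begin{theorem}[Optimality of Behrend's Construction]\label{thm:extremal}
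A tripartite graph with a quadratic certificate for which $\phi$ is injective on each part has at most $n^2/2^{\Omega(\sqrt{\log n})}$ triangles. This is tight up to the constant in the exponent.
\end{theorem}

For general graphs with at most one triangle per edge, the best known upper bound is $n^2/2^{\Omega(\log^*n)}$~\cite{Fox11}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $|\cdot|$ for the Euclidean norm. For matrices, $\ip PQ=\tr(P^TQ)$ and $\|\cdot\|$ is the operator norm.

\subsection{Machine Model}
We work on a RAM and describe numerical steps over the reals. These steps tolerate rounding. In Theorem~\ref{thm:subcubic} they involve only the sample and need $n^{O(\delta)}$ bits of precision. In Theorem~\ref{thm:quadratic}, $\poly(R\log n)$ bits suffice.

\subsection{Graphs}
A tripartite graph $G$ has parts $X,Y,Z$ of $n$ nodes each, and adjacency matrices $A\in\{0,1\}^{X\times Y}$, $B\in\{0,1\}^{Y\times Z}$ and $C\in\{0,1\}^{X\times Z}$. We identify a matrix with its set of edges. For $v\in X\cup Z$, let $N(v)$ be the set of neighbors of $v$ in $Y$. Expectations over nodes are uniform.

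\subsection{Quadratic Certificates}\label{sec:cert}

\begin{definition}[Quadratic Certificate]\label{def:cert}
An \emph{embedding} assigns to each node $v$ a vector $\phi(v)\in\R^D$ and a height $h(v)\in\R$. For $(u,v)$ in $X\times Y$, $Y\times Z$ or $Z\times X$, put
\[
q(u,v)=2\ip{\phi(u)}{\phi(v)}+\tfrac12|\phi(u)|^2+\tfrac12|\phi(v)|^2+h(u)-h(v).
\]
The embedding has \emph{slack} $\tau$ if $q\le\tau$ on all edges, and it is a \emph{quadratic certificate} if it has slack $0$. It has \emph{radius} $R\ge1$ if $|\phi(v)|^2\le R$ and $|h(v)|\le R$ for all $v$.
\end{definition}

The heights cancel around any triple, which gives~\eqref{eq:sos}. \emph{Scaling by $\lambda$} means replacing $(\phi,h)$ by $(\lambda\phi,\lambda^2h)$. This multiplies $q$ by $\lambda^2$.

\paragraph{The Behrend Graph.}
Let $X,Y,Z$ be copies of $[L]^m$, where $L=2^m$ and so $n=2^{m^2}$. The edges are given by $|x-y|\le r$, $|y-z|\le r$ and $|x-z|\ge2r$. Put $\phi(x)=x$, $\phi(y)=-2y$ and $\phi(z)=z$, with heights $h(x)=\frac32|x|^2-2r^2$, $h(y)=0$ and $h(z)=2r^2-\frac32|z|^2$. Then
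\[
q(x,y)=2|x-y|^2-2r^2,\qquad q(y,z)=2|y-z|^2-2r^2,\qquad q(z,x)=4r^2-|x-z|^2 ,
\]
so this is a certificate. It is injective on each part and separates all pairs. At least $2^{-m}n^2$ pairs $(x,z)$ have an integer midpoint, and $|x-z|^2$ takes at most $mL^2$ values. Hence for some $r$ there are $n^2/2^{O(\sqrt{\log n})}$ triangles, and the radius is $O(mL^2)=2^{O(\sqrt{\log n})}$.

\paragraph{Vector Colorings.}
A vector $3$-coloring in the sense of Karger, Motwani and Sudan~\cite{KMS98} consists of unit vectors with inner product at most $-\frac12$ on each edge. It is a certificate with $h=0$. If the inner products are at most $-\frac12-\tau$, we can scale by $\tau^{-1/2}$ and add a fresh orthogonal unit vector to each $\phi(y)$. The result is a certificate of radius $O(1/\tau)$ that separates all pairs.

\subsection{Known Tools}

\begin{lemma}[Random Projections~\cite{JL84}]\label{lem:jl}
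Let $\Gamma\in\R^{k\times D}$ have independent Gaussian entries of mean $0$ and variance $1/k$. For fixed $u,w\in\R^D$ and $c\in(0,1)$, we have $|\ip{\Gamma u}{\Gamma w}-\ip uw|\le c|u||w|$ except with probability $4e^{-\Omega(c^2k)}$.
\end{lemma}

A \emph{density matrix} is a positive semidefinite matrix of trace $1$.

\begin{lemma}[Multiplicative Weights~\cite{AK16}]\label{lem:mw}
Let $M_1,\dots,M_T$ be symmetric $N\times N$ matrices with $\|M_t\|\le b$, where $T\ge\ln N$. Put $H_t=b^{-1}\sqrt{\ln N/T}\sum_{i<t}M_i$ and $\rho_t=e^{H_t}/\tr e^{H_t}$. Then every density matrix $\rho$ satisfies
\[
\Ex_{t\in[T]}\ip{M_t}{\rho}\le\Ex_{t\in[T]}\ip{M_t}{\rho_t}+2b\sqrt{\ln N/T}.
\]
\end{lemma}

The \emph{additive energy} $E(S)$ is the number of solutions of $a+b=c+d$ in $S$. Our last tool is the Balog--Szemer\'edi--Gowers theorem~\cite[Section~2.5]{TV06}, followed by the weak polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao~\cite{GGMT25}. The latter says that a finite $S\subseteq\mathbb Z^D$ with $|S+S|\le K|S|$ has a subset of size $K^{-O(1)}|S|$ and affine dimension $O(\log K)$. It applies over the reals because a finitely generated subgroup of $\R^D$ is free abelian.

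\begin{theorem}[Large Energy Gives Low Dimension]\label{thm:pfr}
Let $S\subseteq\R^D$ be finite with $E(S)\ge|S|^3/K$, where $K\ge2$. Then some $S'\subseteq S$ has $|S'|\ge K^{-O(1)}|S|$, $|S'-S'|\le K^{O(1)}|S'|$ and affine dimension $O(\log K)$. The implied constants are absolute.
\end{theorem}

\section{Technical Overview}

\paragraph{Listing Triangles from Partitions.}
For an edge $(x,z)\in C$ we need to find $N(x)\cap N(z)$. Given a partition $\mathcal P$ of $Y$, we can scan the shorter of the two neighbor lists in each cell. The fraction of $Y$ that we inspect is
\[
\cost_{\mathcal P}(x,z)=\frac1{|Y|}\sum_{F\in\mathcal P}\min\{|N(x)\cap F|,\,|N(z)\cap F|\}.
\]
We let each edge choose among several partitions. A \emph{$K$-decomposition} is a list $\mathcal P_1,\dots,\mathcal P_K$ of partitions of $Y$ into $K$ possibly empty cells each. Its \emph{cost} is
\[
\Ex_{x,z}\Big[C(x,z)\cdot\min_{j\in[K]}\cost_{\mathcal P_j}(x,z)\Big].
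\]

\begin{lemma}[Using a Decomposition]\label{lem:use}
Given a $K$-decomposition of any graph, we can compute its cost $c$ in time $O(K^2n^2)$, and list all triangles in time $O(K^2n^2+cn^3)$.
\end{lemma}
\begin{proof}
Build the lists $N(v)\cap F$ for all $v\in X\cup Z$ and all cells $F$, and record their lengths. For each $(x,z)\in C$, find the cheapest partition in time $O(K^2)$. In each of its cells, scan the shorter list and look up the remaining edge.
\end{proof}

\paragraph{Our Decomposition.}
A polynomial saving requires $K$ to be polynomial in the inverse of the cost. We achieve this with no dependence on the dimension or the radius.

\begin{theorem}[Polynomial Decomposition]\label{thm:decomp}
Let $\eps\in(0,\frac12]$. Suppose that $G$ has an embedding with slack $1$ in which every closed ball of radius $3$ contains $\phi(y)$ for at most $\eps n$ nodes $y\in Y$. Then $G$ has a $\poly(1/\eps)$-decomposition of cost $O(\eps)$. It can be computed from the embedding in expected time polynomial in the input size and $1/\eps$.
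\end{theorem}

A certificate that separates all pairs meets this hypothesis for every $\eps\ge1/n$, after scaling by~$7$.

The idea of the proof is as follows. By~\eqref{eq:sos}, a hyperplane separates $N(x)$ from $N(z)$, with a margin that grows quadratically in the distance from $\mu=-\phi(x)-\phi(z)$. We discard the $\eps n$ nodes closest to $\mu$, say those within distance $s$. With probability $\poly(\eps)$, two random nodes determine $\mu$ and the slope of the hyperplane up to error $O(s)$. What remains is a classification problem with \emph{constant} relative margin. A random projection to $O(\log(1/\eps))$ dimensions solves it, and a ball in that dimension has only $\poly(1/\eps)$ cells of constant diameter. (Using random projections to preserve a margin is standard; see~\cite{AV06}.)

\subsection{Finding the Decomposition}
The embedding can be found by semidefinite programming, but at high precision this is too slow on the whole graph. We therefore work on a sample. An \emph{$N$-sample} of $G$ is the graph induced by $N$ independent uniform nodes from each part, where repetitions count as distinct nodes.

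\begin{theorem}[Lifting]\label{thm:lift}
Let $G$ be any tripartite graph, $K\ge1$ and $\eps\in(0,\frac12]$. There is an $N=\poly(K,1/\eps,\log n)$ with $N\ge1/\eps$ such that, if $N\le n$, an $N$-sample $G'$ has the following property with probability at least $0.9$. Every $K$-decomposition of $G'$ of cost $c$ can be turned into a $K$-decomposition of $G$ of cost at most $c+6\eps$, in expected time $n\cdot\poly(N)$.
\end{theorem}

\subsection{Further Improvements?}\label{sec:further}
Suppose that \emph{every} triangle-free graph had a $\poly(1/\eps)$-decomposition of cost $\eps$, computable in time polynomial in its size and $1/\eps$. Take $\eps=n^{-\delta}$ for a small $\delta$, and search a sample for a triangle by brute force. If there is none, decompose the sample and apply Theorem~\ref{thm:lift} and Lemma~\ref{lem:use}. This would detect triangles in truly subcubic time, and so refute Conjecture~\ref{conj} by~\cite{VW18}. We do not know whether such decompositions always exist.

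Quadratic certificates alone will not settle this. Let the three sides of $G$ be regular, with second normalized singular value at most $\lambda<\frac12$. Average $q$ over the edges of each side and add the three averages. The heights cancel, and the sum is at least $1-2\lambda$ times the sum of the variances of $\phi$ on the three parts. So every certificate of such a graph has $\phi$ constant on each part.

\section{Polynomial Decompositions}

In this section we prove Theorem~\ref{thm:decomp}. For a pair $(x,z)\in X\times Z$ write
\[
\mu=-\phi(x)-\phi(z),\qquad r(y)=|\phi(y)-\mu|,\qquad t(y)=q(x,y)-q(y,z).
\]
The \emph{scale} $s$ of the pair is the least number such that more than $\eps n$ nodes $y$ have $r(y)\le s$. By hypothesis $s>3$, and by minimality at most $\eps n$ nodes have $r(y)<s$.

\begin{lemma}[Quadratic Margin]\label{lem:margin}
Let $(x,z)\in C$ and $r(y)\ge3$. If $y\in N(x)$ then $t(y)\le-\frac23r(y)^2$, and if $y\in N(z)$ then $t(y)\ge\frac23r(y)^2$.
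\end{lemma}
\begin{proof}
Since $q(z,x)\le1$, identity~\eqref{eq:sos} gives $q(x,y)+q(y,z)\ge r(y)^2-1$. If $y\in N(x)$ then $q(x,y)\le1$, and so
\[
t(y)=2q(x,y)-\big(q(x,y)+q(y,z)\big)\le3-r(y)^2\le-\tfrac23r(y)^2.
\]
The other case is symmetric.
\end{proof}

Call a pair $(x,z)$ of scale $s$ \emph{isolated} if fewer than $\eps^2n$ nodes $x'\in X$ have $|\phi(x')-\phi(x)|\le2s$.

\begin{lemma}[Few Isolated Pairs]\label{lem:isolated}
At most $\eps n^2$ pairs are isolated.
\end{lemma}
\begin{proof}
Write $d(x,y,z)=|\phi(x)+\phi(y)+\phi(z)|$. Call a triple \emph{extreme} if fewer than $\eps^2n$ nodes $x'$ have $d(x',y,z)\le d(x,y,z)$. For fixed $y,z$, apply this condition to the extreme triple with the largest value of $d$. It shows that fewer than $\eps^2n$ choices of $x$ are extreme. So there are at most $\eps^2n^3$ extreme triples.

Now let $(x,z)$ be isolated with scale $s$. More than $\eps n$ nodes $y$ have $d(x,y,z)\le s$. For such a $y$, the inequality $d(x',y,z)\le d(x,y,z)$ implies $|\phi(x')-\phi(x)|\le2s$, so $(x,y,z)$ is extreme. Each isolated pair thus lies in more than $\eps n$ extreme triples.
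\end{proof}

We use the following operation twice. To \emph{slice} a set $S$ by a function $f\colon S\to\R$, sort $S$ by $f$ and split it into consecutive blocks of size $\max\{1,\lfloor\eps|S|\rfloor\}$, the last one possibly smaller. There are at most $3/\eps$ blocks. A threshold $\theta$ \emph{cuts} a block if $f$ takes on it both a value below $\theta$ and a value at least $\theta$. Each threshold cuts at most one block. That block is not a singleton, so it has at most $\eps|S|$ elements.

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Let $c=1/9000$, and choose $k=O(\log(1/\eps))$ so that the failure probability in Lemma~\ref{lem:jl} is at most $\eps/3$. We draw a random partition of $Y$ as follows.
\begin{enumerate}
\item Independently pick uniform nodes $x_0\in X$ and $y_0\in Y$, and a matrix $\Gamma$ as in Lemma~\ref{lem:jl}. Put $w(y)=\phi(y)-\phi(y_0)$ and $\hat w(y)=w(y)/|w(y)|$, with $\hat w(y)=0$ if $w(y)=0$.
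\item Slice $Y$ by $|w(y)|$. Call the blocks \emph{shells}.
\item Tile $\R^k$ by cubes of diameter $c$. Split each shell into \emph{classes} according to the cube that contains $\Gamma\hat w(y)$, except that all nodes of the shell with $|\Gamma\hat w(y)|>2$ form one class.
\item Slice each class by $t_0(y)=2\ip{2\phi(x_0)+\phi(y_0)}{\phi(y)}-2h(y)$. The blocks are the cells.
\end{enumerate}
The decomposition consists of $\lceil2\eps^{-3}\ln(1/\eps)\rceil$ independent such partitions.

\paragraph{Size.}
A cube has volume $(c/\sqrt k)^k$. The cubes that meet the ball of radius $2$ lie in the ball of radius $3$, which has volume $(O(1/\sqrt k))^k$. So there are $2^{O(k)}=\poly(1/\eps)$ such cubes, and each partition has $\poly(1/\eps)$ cells. Padding with empty cells and repeated partitions gives a $K$-decomposition with $K=\poly(1/\eps)$.

\paragraph{Cost.}
Fix an edge $(x,z)\in C$ of scale $s$ that is not isolated. With probability at least $\eps^3$,
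\begin{equation}\label{eq:anchors}
|\phi(y_0)-\mu|\le s\qquad\text{and}\qquad|\phi(x_0)-\phi(x)|\le2s .
\end{equation}
Fix such $x_0$ and $y_0$. Up to an additive term independent of $y$, we have $t(y)=2\ip{\phi(x)-\phi(z)}{\phi(y)}-2h(y)$. Also $\phi(x)-\phi(z)=2\phi(x)+\mu$. Therefore
\begin{equation}\label{eq:split}
t(y)=t_0(y)+2\ip e{w(y)}+\kappa,\qquad\text{where }e=2(\phi(x)-\phi(x_0))+(\mu-\phi(y_0))
\end{equation}
and $\kappa$ does not depend on $y$. By~\eqref{eq:anchors}, $|e|\le5s$.

Call a node $y$ \emph{typical} if the following three conditions hold.
\begin{itemize}
\item[(a)] $r(y)\ge s$.
\item[(b)] The shell of $y$ is not cut by any of the thresholds $is/100$, $i\in[3000]$.
\item[(c)] $|\Gamma e|\le2|e|$, $|\Gamma\hat w(y)|\le2$ and $|\ip{\Gamma e}{\Gamma\hat w(y)}-\ip e{\hat w(y)}|\le c|e|$.
\end{itemize}
At most $3001\eps n$ nodes violate (a) or (b). Each node violates (c) with probability at most $\eps$ over $\Gamma$. By Markov's inequality, with probability at least $\frac12$ all but $3003\eps n$ nodes are typical.

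\begin{claim}
For each class there is a number $a$ such that $|2\ip e{w(y)}-a|<\frac23r(y)^2$ for all typical nodes $y$ in the class.
\end{claim}
\begin{proof}
We may assume that the class contains a typical node. By (b) there are two cases.

In the first case, $|w(y)|\ge30s$ throughout the shell, and we take $a=0$. By~\eqref{eq:anchors} we have $r(y)\ge29s$ and $|w(y)|\le r(y)+s$. Hence $|2\ip e{w(y)}|\le10s(r(y)+s)<\frac23r(y)^2$.

In the second case there is a $\lambda\in[0,30s]$ with $\lambda\le|w(y)|\le\lambda+s/100$ throughout the shell. Let $\gamma$ be a point in the cube of the class, and take $a=2\lambda\ip{\Gamma e}\gamma$. For typical $y$, condition (c) gives $|\ip{\Gamma e}\gamma-\ip e{\hat w(y)}|\le c|\Gamma e|+c|e|\le3c|e|$. Hence
\[
|2\ip e{w(y)}-a|\le2\cdot\frac s{100}\cdot|e|+2\lambda\cdot3c|e|\le\frac{s^2}{10}+900cs^2=\frac{s^2}5 ,
\]
which is less than $\frac23r(y)^2$ by (a).
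\end{proof}

Combine the claim with~\eqref{eq:split} and Lemma~\ref{lem:margin}. Within a class, the typical nodes of $N(x)$ have $t_0(y)<-a-\kappa$, and the typical nodes of $N(z)$ have $t_0(y)>-a-\kappa$. So in every cell not cut by the threshold $-a-\kappa$, one of the two neighbor lists contains no typical node. The cut cells contain at most an $\eps$-fraction of each class. Thus, with probability at least $\eps^3/2$, the random partition $\mathcal P$ has $\cost_{\mathcal P}(x,z)\le3004\eps$.

The probability that all our partitions fail for $(x,z)$ is at most $\eps$. Since $\cost_{\mathcal P}(x,z)\le1$ always holds, Lemma~\ref{lem:isolated} shows that the decomposition has expected cost at most $3006\eps$. We compute the cost by Lemma~\ref{lem:use}, and repeat until it is at most twice this bound.
\end{proof}

\section{Lifting Decompositions}

We now prove Theorem~\ref{thm:lift}. An arbitrary partition of the sample says nothing about the other nodes. We therefore replace it by one in which each node chooses its cell by looking at a few landmark nodes. The same device underlies the partition testers of Goldreich, Goldwasser and Ron~\cite{GGR98}.

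Put $\theta=\eps/K$ and $\ell=\lceil\theta^{-2}\ln(8nK^2)\rceil$. A \emph{rule} consists of landmarks $x_1,\dots,x_\ell\in X$ and $z_1,\dots,z_\ell\in Z$, together with a $(j,i)$-weight in $\{0,\dots,n\}$ for each landmark and each $(j,i)\in[K]^2$. In the $j$-th partition, a node $y$ joins the cell $i$ that minimizes the total $(j,i)$-weight of the landmarks adjacent to $y$, with ties broken towards the smallest $i$. A rule defines $K$-decompositions of both $G$ and $G'$. There are at most $(n+1)^{2\ell(K^2+1)}$ rules.

\begin{lemma}[Compression]\label{lem:compress}
Let $N\le n$. Given a $K$-decomposition of $G'$ of cost $c$, we can find a rule of cost at most $c+4\eps$ on $G'$ in expected time $\poly(N,K,\ell)$.
\end{lemma}
\begin{proof}
All nodes in this proof range over $G'$. Partition the edges of $C$ into sets $C_1,\dots,C_K$ according to their cheapest partition. For $(x,z)\in C_j$ and $i\in[K]$, let $\sigma(x,z,i)\in\{x,z\}$ be an endpoint with the fewer neighbors in the $i$-th cell of $\mathcal P_j$. Define
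\[
L_j(y,i)=\Pr_{x,z}\big[(x,z)\in C_j\text{ and }y\in N(\sigma(x,z,i))\big].
\]
Any $K$-decomposition whose $j$-th partition puts $y$ into cell $i_j(y)$ has cost at most $\sum_j\Ex_yL_j(y,i_j(y))$. For the given decomposition this sum equals $c$. Moreover,
\[
L_j(y,i)=\Ex_x\big[A(x,y)\,\alpha_{ji}(x)\big]+\Ex_z\big[B(y,z)\,\beta_{ji}(z)\big],
\]
where $\alpha_{ji}(x)=\Pr_z[(x,z)\in C_j\text{ and }\sigma(x,z,i)=x]$ and $\beta_{ji}(z)$ is defined symmetrically.

Choose the landmarks uniformly and independently from $G'$, and give them the integer weights $N\alpha_{ji}$ and $N\beta_{ji}$. By Hoeffding's inequality, with probability at least $1-4NK^2e^{-2\ell\theta^2}\ge\frac12$, the landmarks estimate both expectations within $\theta$ for all $y,j,i$. We check this, and resample until it holds. Then the cell chosen by $y$ minimizes $L_j(y,\cdot)$ up to an error of $4\theta$. Summing over $j$, the rule has cost at most $c+4\theta K=c+4\eps$.
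\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Fix a rule before drawing the sample, and let $f(x,z)=C(x,z)\min_j\cost_{\mathcal P_j}(x,z)$, evaluated in $G$. Except with probability $4nK^2e^{-2N\theta^2}$, the sample from $Y$ estimates $|N(v)\cap F|/n$ within $\theta$ for all $v\in X\cup Z$ and all cells $F$. In that case, evaluating $f(x,z)$ on the sample from $Y$ changes it by at most $K\theta=\eps$. By McDiarmid's inequality, the average of $f$ over the $N^2$ sampled pairs is within $\eps$ of $\Ex f$, except with probability $2e^{-\eps^2N}$. Outside these two events, the costs of the rule on $G$ and on $G'$ differ by at most $2\eps$.

Let $N$ be a sufficiently large constant times $\theta^{-2}\ell K^2\log n$. By a union bound, with probability at least $0.9$ this holds for all rules at once. It then holds for the rule from Lemma~\ref{lem:compress}, which has cost at most $c+6\eps$ on $G$. Applying the rule to all of $Y$ takes time $O(nK^2\ell)$.
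\end{proof}

\section{Triangle Listing in Truly Subcubic Time}

\begin{proof}[Proof of Theorem~\ref{thm:subcubic}]
Let $\eps=n^{-\delta}$ and $R=2^{n^\delta}$. Take $K$ from Theorem~\ref{thm:decomp} and $N$ from Theorem~\ref{thm:lift}, so that both are $n^{O(\delta)}$. For small $\delta$ and large $n$ we have $N\le n^{\beta/3}$. The algorithm repeats the following trial.
\begin{enumerate}
\item Draw an $N$-sample $G'$.
\item Search for an embedding of $G'$ of radius $100R+1$ and slack $\frac12$ in which $|\phi(y)-\phi(y')|^2\ge50$ for all $y\ne y'$. These constraints are linear in the heights and in the Gram matrix of $\phi$. We use the ellipsoid method~\cite{GLS88}, and abandon the trial if it finds no solution.
\item Decompose $G'$ by Theorem~\ref{thm:decomp}, and lift the decomposition to $G$ by Theorem~\ref{thm:lift}.
\item Compute the cost on $G$. If it is at most $7000\eps$, list the triangles by Lemma~\ref{lem:use} and stop.
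\end{enumerate}

\paragraph{Correctness.}
Lemma~\ref{lem:use} lists all triangles for any decomposition of any graph. To ensure termination on all inputs, we run the cubic algorithm in parallel.

\paragraph{Running Time.}
Suppose that $G$ satisfies the hypothesis. With probability $1-O(N^2n^{-\beta})=1-o(1)$, the sample contains no deleted edge, no repeated node and no unseparated pair. Then $G'$ has a certificate of radius $R$ that separates all pairs. Scale it by $10$ and add $\frac1{10}I$ to its Gram matrix. The Euclidean ball of radius $\frac1{100}$ around the resulting point (Gram matrix and heights) is feasible for Step~2. So the ellipsoid method finds a feasible point in time $\poly(N,\log R)$.

An approximate factorization of the Gram matrix gives an embedding with slack $1$ and with all distances in $Y$ larger than $6$. A ball of radius $3$ then contains at most $1\le\eps N$ of these points, so Theorem~\ref{thm:decomp} applies. Its proof gives cost at most $6012\eps$ on $G'$. By Theorem~\ref{thm:lift}, the trial succeeds with probability at least $0.9-o(1)$.

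For small $\delta$, Steps~1--3 take expected time $n\cdot\poly(N,\log R)=O(n^2)$. Step~4 takes time $O(K^2n^2+\eps n^3)=O(n^{3-\delta})$.
\end{proof}

\section{Triangle Listing in Almost-Quadratic Time}

If the radius is small, low precision suffices, and we can embed the entire graph. The triangles are then found by hashing.

\subsection{Computing an Embedding}

Results like the next lemma are known~\cite{AK16,LP20}. We include a proof of the form that we need.

\begin{lemma}[Quadratic Optimization]\label{lem:qp}
Let $W\in\R^{N\times N}$ be symmetric with $\sum_{u,v}|W_{uv}|\le1$, and let $\eta\in(0,1)$. Let $\mathrm{OPT}$ be the maximum of $\sum_{u,v}W_{uv}\ip{\xi_u}{\xi_v}$ over all vectors with $|\xi_v|\le1$. In time $N^2\poly(\log N/\eta)$ we can find such vectors in dimension $\poly(\log N/\eta)$ whose value is at least $\mathrm{OPT}-\eta$ with high probability.
\end{lemma}
\begin{proof}
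Choose positive numbers $p_v\ge\frac12\sum_u|W_{uv}|$ that sum to $1$, and put $\widehat W_{uv}=W_{uv}/\sqrt{p_up_v}$. Then $\|\widehat W\|\le2$, because $|a^T\widehat Wa|\le\sum_{u,v}|W_{uv}|a_u^2/p_u\le2|a|^2$. Add a zero row and column with index $0$ to $\widehat W$. Let $\Lambda=16/\eta$, and for a density matrix $\rho$ define
\[
\Delta(\rho)=\sum_{v\in[N]}\max\{0,\rho_{vv}-p_v\},\qquad\Phi(\rho)=\ip{\widehat W}\rho-\Lambda\Delta(\rho).
\]

\paragraph{Rounding.}
Suppose that $\rho$ is the Gram matrix of vectors $a_v$. For $v\in[N]$, shorten $a_v$ if necessary to a vector $b_v$ of length at most $\sqrt{p_v}$. Then $\sum_v|a_v-b_v|^2\le\Delta(\rho)$. By Cauchy--Schwarz, the vectors $\xi_v=b_v/\sqrt{p_v}$ have value at least $\ip{\widehat W}\rho-4\sqrt{\Delta(\rho)}\ge\Phi(\rho)-\eta/4$. So it suffices to approximately maximize $\Phi$.

\paragraph{Iteration.}
We apply Lemma~\ref{lem:mw} with $b=\Lambda+2$ and $T=\poly(\log N/\eta)$. Let $\theta=\eta/(16\Lambda)$. In round $t$, draw $\Gamma\in\R^{k\times(N+1)}$ as in Lemma~\ref{lem:jl}, with $k=O(\theta^{-2}\log(NT))$. Let $\tilde\rho_t$ be the Gram matrix of the rows of $e^{H_t/2}\Gamma^T$, normalized to trace $1$. Let $S_t=\{v\in[N]:(\tilde\rho_t)_{vv}>p_v\}$ and
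\[
M_t=\widehat W-\Lambda\sum_{v\in S_t}(J_v-p_vI),
\]
where $J_v$ is the matrix whose only nonzero entry is a $1$ at position $(v,v)$. Then $\|M_t\|\le b$ and $\ip{M_t}{\tilde\rho_t}=\Phi(\tilde\rho_t)$.

Let $Q$ be one of the positive semidefinite matrices $I$, $\widehat W+2I$ or $J_v$. With high probability, $\Gamma$ preserves the squared lengths in an orthonormal eigenbasis of each $e^{H_t/2}Qe^{H_t/2}$ up to a factor $1\pm\theta$. Hence $\ip Q{\tilde\rho_t}=(1\pm3\theta)\ip Q{\rho_t}$ for each such $Q$. It follows that
\[
\Phi(\tilde\rho_t)\ge\ip{M_t}{\rho_t}-12\theta-3\theta\Lambda\ge\ip{M_t}{\rho_t}-\eta/4 .
\]
Let $\xi^*$ be optimal. Complete the Gram matrix of the vectors $\sqrt{p_v}\,\xi_v^*$ to a density matrix $\rho^*$ by setting the entry $(0,0)$. Then $\ip{M_t}{\rho^*}\ge\mathrm{OPT}$ for all $t$. By Lemma~\ref{lem:mw}, some round has $\ip{M_t}{\rho_t}\ge\mathrm{OPT}-\eta/4$. Rounding the $\tilde\rho_t$ with the largest $\Phi$ gives value at least $\mathrm{OPT}-3\eta/4$.

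\paragraph{Running Time.}
We have $\|H_t\|\le\poly(\log N/\eta)$. So $\poly(\log N/\eta)$ terms of the Taylor series approximate $e^{H_t/2}$ with negligible relative error in every eigenvalue, and the remaining $\eta/4$ absorbs this error. Each round therefore takes $\poly(\log N/\eta)$ matrix-vector products.
\end{proof}

\begin{lemma}[Approximate Certificate]\label{lem:embed}
Let $G$ have a certificate of radius $R$ that separates all pairs, and let $\tau\in(0,1)$. In time $n^2\poly(R\log n/\tau)$ we can compute, with high probability, an embedding of dimension $\poly(R\log n/\tau)$ and slack $\tau$ in which $|\phi(y)-\phi(y')|^2\ge1-\tau$ for all $y\ne y'$.
\end{lemma}
\begin{proof}
Let $c_1,\dots,c_M$, with $M\le4n^2$, be the functions $q(u,v)$ for the edges $(u,v)$ and $1-|\phi(y)-\phi(y')|^2$ for the pairs $y\ne y'$. Our goal is $c_j\le\tau$ for all $j$. Each $c_j$ is affine in the heights and the Gram matrix, and the absolute values of its Gram coefficients sum to at most $4$. On embeddings of radius $R$ we have $|c_j|\le5R$.

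Let $\pi$ be a probability vector on $[M]$. The hidden certificate has $\sum_j\pi_jc_j\le0$. We can find an embedding of radius $R$ with $\sum_j\pi_jc_j\le\tau/2$ as follows. Set each height to the better of $\pm R$, and take $\phi=\sqrt R\,\xi$, where $\xi$ comes from Lemma~\ref{lem:qp} with $\eta=\tau/(8R)$.

Now apply Lemma~\ref{lem:mw} to diagonal $M\times M$ matrices, with $b=5R$ and $T=O(R^2\tau^{-2}\log n)$. In round $t$, take $\pi$ to be the diagonal of $\rho_t$, compute an embedding $(\phi_t,h_t)$ as above, and let $M_t$ have the diagonal entries $c_j(\phi_t,h_t)$. The lemma gives $\Ex_tc_j(\phi_t,h_t)\le\tau$ for every $j$. Return $\phi=T^{-1/2}(\phi_1,\dots,\phi_T)$ and $h=\Ex_th_t$. Its Gram matrix and heights are the averages over the rounds, so $c_j(\phi,h)\le\tau$.
\end{proof}

\subsection{Listing by Hashing}

We use the locality-sensitive hash functions of Datar, Immorlica, Indyk and Mirrokni~\cite{DIIM04}.

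\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
Let $\ell=\lceil10\ln n\rceil$ and $\tau=1/(12\ell^2)$, and compute an embedding by Lemma~\ref{lem:embed}. Its conclusion can be checked directly, so we can repeat on failure and find an unknown $R$ by doubling. Then run the following steps $\lceil4\log_2n\rceil$ times, removing duplicates from the output.
\begin{enumerate}
\item Draw standard Gaussian vectors $g_1,\dots,g_\ell$ and uniform shifts $b_1,\dots,b_\ell\in[0,1)$. The \emph{key} of a vector $w$ is $(\lfloor\ip{g_i}w+b_i\rfloor)_{i\in[\ell]}$.
\item Group the nodes $y\in Y$ by the key of $\phi(y)$.
\item For each $(x,z)\in C$, find the group that has the key of $\mu=-\phi(x)-\phi(z)$. Report each of its nodes that forms a triangle with $x$ and $z$.
\end{enumerate}
The keys of $w$ and $w'$ differ in each coordinate independently, with probability $\Ex\min\{1,|\ip g{w-w'}|\}$. This probability is at most $|w-w'|$. If $|w-w'|\ge\frac13$ it is at least $\frac1{10}$, because a standard Gaussian exceeds $1$ in absolute value with probability above $0.3$.

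\paragraph{Correctness.}
For a triangle $(x,y,z)$, identity~\eqref{eq:sos} gives $|\phi(y)-\mu|\le\sqrt{3\tau}=1/(2\ell)$. So each repetition finds it with probability at least $\frac12$. By a union bound, all triangles are found with probability at least $1-1/n$.

\paragraph{Running Time.}
The vectors $\phi(y)$ are at distance more than $\frac23$ from one another, so at most one of them lies within $\frac13$ of $\mu$. Each of the others has the key of $\mu$ with probability at most $0.9^\ell\le1/n$. Hence we test at most two nodes per edge in expectation. Once the numbers $\ip{g_i}{\phi(v)}$ are known, each key takes time $O(\ell)$. The total is $n^2\poly(R\log n)$.
\end{proof}

\section{Optimality of Behrend's Construction}

Theorem~\ref{thm:extremal} reduces to a dimension-free bound on the additive energy of a subset of a paraboloid. The last step of its proof counts translates of long tuples, in the spirit of Croot and Sisask~\cite{CS10}.

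\begin{lemma}[Energy on a Paraboloid]\label{lem:energy}
Let $S\subseteq\{(u,|u|^2):u\in\R^D\}$ be finite with $E(S)\ge|S|^3/K$, where $K\ge2$. Then $|S|\le K^{O(\log K)}$.
\end{lemma}
\begin{proof}
Take $S'$ from Theorem~\ref{thm:pfr}. It has affine dimension at most $m$, for an integer $1\le m=O(\log K)$. Among all affine subspaces of dimension at most $m$, let $U$ maximize $|S'\cap U|/2^{\dim U}$, and put $P=S'\cap U$. Then $|P|\ge2^{-m}|S'|\ge K^{-O(1)}|S|$, and hence $|P-P|\le K^{O(1)}|P|$. By maximality, every proper affine subspace of $U$ contains at most half of $P$.

Draw $a_0,\dots,a_k$ uniformly and independently from $P$, where $k=4m$. Until their affine span is $U$, each new point enlarges the span with probability at least $\frac12$. The expected number of points needed after $a_0$ is thus at most $2m$. By Markov's inequality, at least half of all tuples span $U$.

We claim that the map $(a_0,\dots,a_k)\mapsto(a_1-a_0,\dots,a_k-a_0)$ is injective on spanning tuples. Two tuples with the same image differ by a translation $(v,\lambda)\in\R^D\times\R$. Write $a_i=(u_i,|u_i|^2)$. Since $a_i+(v,\lambda)$ is also on the paraboloid, $2\ip{u_i}v+|v|^2=\lambda$ for all $i$. So the linear function $(u,\cdot)\mapsto\ip uv$ is constant on the $a_i$, and therefore on $U$. But $(v,\lambda)$ is a difference of two points of $U$, so $\ip vv=0$. Then $\lambda=0$ as well, and the claim follows.

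Consequently $\frac12|P|^{k+1}\le|P-P|^k\le K^{O(k)}|P|^k$, which gives $|S|\le K^{O(1)}|P|\le K^{O(\log K)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
On a triangle, the left side of~\eqref{eq:sos} is a sum of three nonpositive terms, and the right side is nonnegative. So $\phi(x)+\phi(y)+\phi(z)=0$ and $q(z,x)=0$. Substituting $2\ip{\phi(z)}{\phi(x)}=|\phi(y)|^2-|\phi(x)|^2-|\phi(z)|^2$ into $q(z,x)=0$ shows that the three vectors
\[
\big(\phi(x),\,-\tfrac12|\phi(x)|^2-h(x)\big),\qquad\big(\phi(y),\,|\phi(y)|^2\big),\qquad\big(\phi(z),\,-\tfrac12|\phi(z)|^2+h(z)\big)
\]
sum to zero. Let $\widetilde X,\widetilde Y,\widetilde Z$ be the sets of these vectors over all nodes. By injectivity each has $n$ elements, and distinct triangles give distinct zero-sum triples.

Suppose that there are at least $pn^2$ triangles, where $0<p\le\frac12$. Two applications of Cauchy--Schwarz give
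\[
pn^2\le|\widetilde Z|^{1/2}\big(E(\widetilde X)\,E(\widetilde Y)\big)^{1/4}\le n^{5/4}E(\widetilde Y)^{1/4},
\]
so $E(\widetilde Y)\ge p^4n^3$. The set $\widetilde Y$ lies on the paraboloid, and Lemma~\ref{lem:energy} yields $\log n=O(\log^2(1/p))$. That is, $p\le2^{-\Omega(\sqrt{\log n})}$. The Behrend graph of Section~\ref{sec:cert}, padded with isolated nodes, shows that the bound is tight.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AFKLM24} A.~Abboud, N.~Fischer, Z.~Kelley, S.~Lovett, R.~Meka. New graph decompositions and combinatorial Boolean matrix multiplication algorithms. STOC 2024.
\bibitem{ALPPW26} J.~Alman, B.~Li, N.~Pant, K.~Pratt, R.~Williams. Finding hypercliques faster than brute force. arXiv:2611.05082.
\bibitem{AV26} J.~Alman, V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.
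\bibitem{ADKF70} V.~Arlazarov, E.~Dinic, M.~Kronrod, I.~Farad\v{z}ev. On economical construction of the transitive closure of a directed graph. Dokl. Akad. Nauk SSSR, 1970.
\bibitem{AK16} S.~Arora, S.~Kale. A combinatorial, primal-dual approach to semidefinite programs. J. ACM, 2016.
\bibitem{AV06} R.~Arriaga, S.~Vempala. An algorithmic theory of learning: Robust concepts and random projection. Machine Learning, 2006.
\bibitem{BW12} N.~Bansal, R.~Williams. Regularity lemmas and combinatorial algorithms. Theory of Computing, 2012.
\bibitem{Beh46} F.~Behrend. On sets of integers which contain no three terms in arithmetical progression. PNAS, 1946.
\bibitem{Chan15} T.~M.~Chan. Speeding up the Four Russians algorithm by about one more logarithmic factor. SODA 2015.
\bibitem{CIMY26} T.~M.~Chan, R.~Itakura, Z.~Ma, Y.~Yu. The 3-uniform hyperclique hypothesis is false. arXiv:2611.06813.
\bibitem{CS10} E.~Croot, O.~Sisask. A probabilistic technique for finding almost-periods of convolutions. GAFA, 2010.
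\bibitem{CLW26} P.~Cui, Y.~Liu, D.~P.~Woodruff. Combinatorial Boolean matrix multiplication in $n^3/2^{\Omega(\sqrt{\log n})}$ time. arXiv:2611.06717.
\bibitem{DIIM04} M.~Datar, N.~Immorlica, P.~Indyk, V.~Mirrokni. Locality-sensitive hashing scheme based on $p$-stable distributions. SoCG 2004.
\bibitem{Fis26} N.~Fischer. The hyperclique hypothesis is false. arXiv:2611.03880.
\bibitem{Fox11} J.~Fox. A new proof of the graph removal lemma. Ann. of Math., 2011.
\bibitem{GGR98} O.~Goldreich, S.~Goldwasser, D.~Ron. Property testing and its connection to learning and approximation. J. ACM, 1998.
\bibitem{GGMT25} W.~T.~Gowers, B.~Green, F.~Manners, T.~Tao. On a conjecture of Marton. Ann. of Math., 2025.
\bibitem{GLS88} M.~Gr\"otschel, L.~Lov\'asz, A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{JL84} W.~Johnson, J.~Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. Contemp. Math., 1984.
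\bibitem{KMS98} D.~Karger, R.~Motwani, M.~Sudan. Approximate graph coloring by semidefinite programming. J. ACM, 1998.
\bibitem{LP20} Y.~T.~Lee, S.~Padmanabhan. An $\widetilde O(m/\varepsilon^{3.5})$-cost algorithm for semidefinite programs with diagonal constraints. COLT 2020.
\bibitem{OAI26} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.
\bibitem{RS78} I.~Ruzsa, E.~Szemer\'edi. Triple systems with no six points carrying three triangles. Combinatorics (Keszthely, 1976), 1978.
\bibitem{TV06} T.~Tao, V.~Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.
\bibitem{Grid26} Tight bounds for grid-regular decompositions of matrices and matrix products. arXiv:2612.49751.
\bibitem{VW18} V.~Vassilevska Williams, R.~Williams. Subcubic equivalences between path, matrix, and triangle problems. J. ACM, 2018.
\bibitem{Yu18} H.~Yu. An improved combinatorial algorithm for Boolean matrix multiplication. Inf. Comput., 2018.
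\end{thebibliography}

\end{document}
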